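# Wiener's criterion for tug-of-war with noise in the Heisenberg group and in Euclidean space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewicka, Manfredi and Ricciotti proved that the values of their tug-of-war game in the Heisenberg group, with $p>2$, converge to the $p$-harmonic extension in game-regular domains, and that exterior corkscrew domains are game-regular. We prove that the values converge to the Perron solution in every bounded domain, and that a boundary point is game-regular if and only if its Wiener integral diverges. We also obtain a Maz'ya-type boundary estimate that is uniform in the step size. The same results hold for the Peres–Sheffield game in $\mathbb R^n$ for all $1<p<\infty$. This answers their question whether $p$-regular points are game-regular.

## 1. Introduction

We work in one of two settings.

**(H)** $\mathbb G=\mathbb H$ is $\mathbb R^3$ with product $xy=(x_1+y_1,\ x_2+y_2,\ x_3+y_3+\frac12(x_1y_2-x_2y_1))$. Here $\nabla=(\partial_1-\frac{x_2}2\partial_3,\ \partial_2+\frac{x_1}2\partial_3)$, $Q=4$, and $2<p<\infty$.

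**(E)** $\mathbb G=\mathbb R^n$ with $n\ge2$. Here $\nabla$ is the usual gradient, $Q=n$, and $1<p<\infty$.

Let $d$ be the Carnot–Carathéodory (respectively Euclidean) distance, with balls $B(x,\rho)$. In $\mathbb H$, let $\mathcal K(x,\rho)$ be the balls of the Korányi distance $d_K$, defined by the gauge $((x_1^2+x_2^2)^2+16x_3^2)^{1/4}$. Put
$$A(\xi)=|\xi|^{p-2}\xi,\qquad \Delta_pu=\operatorname{div}A(\nabla u),\qquad \Delta_p^Nu=|\nabla u|^{2-p}\Delta_pu .$$

Let $\mathcal D$ be a bounded domain and $F:\mathbb G\to\mathbb R$ a bounded continuous function. Let $H_F$ be the Perron solution of $\Delta_pu=0$ in $\mathcal D$ with boundary data $F$. A point $x_0\in\partial\mathcal D$ is *regular* if $H_F(x)\to F(x_0)$ as $x\to x_0$, for every $F$. We set $H_F=F$ on the set $\partial_r\mathcal D$ of regular points. By the Wiener criterion [Ma, KM, TW], $x_0$ is regular if and only if
$$\int_0^1\Theta(x_0,t)\frac{dt}t=\infty,\qquad \Theta(x_0,t)=\left(\frac{\operatorname{cap}_p\big(\bar B(x_0,t)\setminus\mathcal D,\ B(x_0,2t)\big)}{t^{Q-p}}\right)^{\frac1{p-1}}. \tag{W}$$
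The function $\Theta$ is bounded by a constant depending only on $\mathbb G$ and $p$.

### The games

**Game H** [LMR]. Let $\gamma=\sqrt{(p-2)/\pi}$, and let $\mathcal A_\varepsilon u(x)$ be the mean of $u$ over $\mathcal K(x,\varepsilon)$. Put
$$S_\varepsilon u(x)=\frac13\Big(\mathcal A_\varepsilon u(x)+\sup_{\mathcal K(x,\gamma\varepsilon)}\mathcal A_\varepsilon u+\inf_{\mathcal K(x,\gamma\varepsilon)}\mathcal A_\varepsilon u\Big),\qquad d_\varepsilon(x)=\min\Big\{1,\frac{d_K(x,\mathcal D^c)}\varepsilon\Big\}.$$
At $x$ the game stops with probability $1-d_\varepsilon(x)$, with payoff $F(x)$. Otherwise the step described by $S_\varepsilon$ is played. By [LMR, §11], the game has a value, which is the unique bounded continuous solution of
$$u_\varepsilon=d_\varepsilon S_\varepsilon u_\varepsilon+(1-d_\varepsilon)F. \tag{1.1}$$

**Game E** [PS]. Let $Z$ be a bounded mean-zero random vector whose law is invariant under orthogonal maps fixing $e_1$. Suppose that $p=(1+\mathbb EZ_1^2+\mathbb EZ_2^2)/\mathbb EZ_2^2$, and put $\alpha=1+\|Z\|_\infty$. Let $Z_y$ be the image of $Z$ under a multiple of an orthogonal map sending $e_1$ to $y$.

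At each turn a fair coin is tossed. If $d(x,\partial\mathcal D)>\alpha\varepsilon$, the winner chooses $|y|\le\varepsilon$ and the token moves to $x+y+Z_y$. Otherwise the winner chooses a boundary point within distance $\alpha\varepsilon$, and the game ends there with payoff $F$. Infinite play has payoff $0$. For this game $u_\varepsilon$ denotes either the lower or the upper value, and
$$S_\varepsilon u(x)=\frac12\Big(\sup_{|y|\le\varepsilon}+\inf_{|y|\le\varepsilon}\Big)\mathbb E\,u(x+y+Z_y).$$

In both games, $x_0\in\partial\mathcal D$ is *game-regular* if the following holds for all $\delta,\eta>0$. Whenever $\varepsilon$ is small enough and the starting point is close enough to $x_0$, Player I can force the game to end in $B(x_0,\delta)$ with probability at least $1-\eta$.

### Previous results

For Game H, [LMR] proves uniform convergence in game-regular domains, and proves that the exterior corkscrew condition implies game-regularity. A convergence theorem for natural $p$-means in corkscrew domains of $\mathbb H$ is in [DMRS].

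For Game E, [PS] proves uniform convergence in game-regular domains. Game-regularity is proved there for $p>n$, under an exterior cone condition, and for simply connected planar domains. General domains are treated by changing the game so that the step shrinks near the boundary. For the fixed-step game, [PS] left open whether regular points are game-regular; see also the introduction of [He].

For related Euclidean schemes, convergence is known under Lipschitz or corkscrew conditions [dTMP, Le]. Heino [He] proved that the measure density condition $|B(x_0,t)\setminus\mathcal D|\ge ct^n$ implies game-regularity for the game of [MPR], with $p>2$. I know of no earlier result that reaches the capacitary threshold in the nonlinear range $p\ne2$, $p\le Q$.

### The new result

**Theorem 1.** *Consider Game H or Game E in an arbitrary bounded domain $\mathcal D$.*

*(a) For every bounded continuous $F$, $u_\varepsilon\to H_F$ uniformly on $\mathcal D\cap K$ for every compact $K\subset\mathcal D\cup\partial_r\mathcal D$.*

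*(b) A boundary point is game-regular if and only if it satisfies (W).*

*(c) If $x_0\in\partial\mathcal D$, $\varepsilon\le\rho\le R$ and $x\in\mathcal D\cap B(x_0,\rho)$, then*
$$|u_\varepsilon(x)-F(x_0)|\le\operatorname*{osc}_{B(x_0,2R)}F+C\|F\|_\infty\exp\Big(-c\int_\rho^R\Theta(x_0,t)\frac{dt}t\Big).$$
*The constants $C,c>0$ depend only on $\mathbb G$, $p$ and the law of $Z$.*

Part (a) removes every boundary hypothesis from the convergence theorems of [LMR] and [PS]. Part (b) replaces their sufficient conditions by a necessary and sufficient one. The theorem also holds for the game studied by Heino (Remark 6.4). We make no claim for $1<p\le2$ in $\mathbb H$, a range for which [LMR] sketches a different game.

For example, a vertical segment in $\mathbb H$ has Hausdorff dimension $2>4-p$, and hence positive $p$-capacity. By scaling, a boundary point is game-regular as soon as $\mathcal D^c$ contains a vertical segment ending there. This covers the $C^{1,\alpha}$ example in [LMR, §8] where the corkscrew condition fails.

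**Method.** The games have no divergence structure, so we construct a barrier that has one. It solves $\Delta_pw=\sigma-\nu$, where $\nu$ is an equilibrium measure and $\sigma\ge0$ compensates for the consistency error of the game on $w$ itself. The key estimate (Proposition 3.4) bounds the total error by the mass of $\Delta_pw$, uniformly in the step size. A fixed point argument then gives a barrier for which $\sigma$ has much less mass than $\nu$.

Measuring errors in units of the flux $A(\nabla w)$, and separating degenerate from nondegenerate balls, are ideas from nonlinear Calderón–Zygmund theory. See [AKM], and [DKM] for a recent weak-$L^1$ endpoint result.

## 2. Preliminaries and the capacitary estimate

Write $|x|=d(0,x)$ for points, $B_\rho=B(0,\rho)$, and $tB$ for the concentric dilate of a ball. Sobolev spaces are horizontal, $\nabla^k$ is the array of all horizontal derivatives of order $k$, and $\operatorname{avg}$ denotes an integral mean. Put
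$$q=\min\{p,2\},\qquad s=\frac{q-1}2,\qquad \operatorname{osc}_s(f,B)=\inf_{t\in\mathbb R}\Big(\operatorname*{avg}_B|f-t|^s\Big)^{1/s}.$$
With $V(\xi)=|\xi|^{(p-2)/2}\xi$, we have
$$\big(A(\xi)-A(\xi')\big)\cdot(\xi-\xi')\approx|V(\xi)-V(\xi')|^2\approx\big(|\xi'|+|\xi-\xi'|\big)^{p-2}|\xi-\xi'|^2. \tag{2.1}$$

We freely use the Poincaré, Caccioppoli and Harnack inequalities, the weak comparison principle, and local boundedness and Hölder estimates for $\Delta_pw\in L^\infty$ [HKM, CDG, BB]. We also use Campanato's criterion: a continuous $f$ with $\operatorname{osc}_s(f,B(y,\rho))\le N\rho^\beta$, for all $y$ in an open set and a geometric sequence of radii, is locally $\beta$-Hölder there with constant $CN$.

We need five further facts. In (R1)–(R3), $v$ is $p$-harmonic in a ball $B$, and $B'\Subset B$.

**(R1)** For some $\beta_0>0$ and every $t>0$,
$$\|\nabla v\|_{C^{0,\beta_0}(B')}\le C\min\{\|\nabla v\|_{L^t(B)},\|v\|_{L^t(B)}\}.$$
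See [Di] for (E) and [Zh, MZ] for (H).

**(R2)** If $t\le|\nabla v|\le1/t$ in $B$, then $v$ is smooth and $|\nabla^kv|\le C(k,t,B,B')$ in $B'$ for $k\ge1$. This is classical in (E); see [Ca] for (H).

**(R3)** There is $\lambda\in(0,p-1)$ such that, with $W(\xi)=|\xi|^{\lambda-1}\xi$,
$$\|\nabla(W(\nabla v))\|_{L^2(B')}\le C\sup_B|\nabla v|^\lambda .$$

In (H), take $\lambda=p/2$ and combine [Zh, Lemma 3.4] for $\beta=0$ with [Zh, Corollary 3.2] for $\beta=2$. These estimates are uniform in the regularization used there.

In (E), take $\lambda=(p-\beta)/2$ with $\max\{0,2-p\}<\beta<1$, and argue as in [DS]. Differentiate the regularized equation $\operatorname{div}(\varrho^{p-2}\nabla v)=0$, where $\varrho=(\delta+|\nabla v|^2)^{1/2}$. Testing with $\zeta^2\varrho^{-\beta}\partial_kv$ and summing over $k$ gives
$$\int\zeta^2\varrho^{p-2-\beta}|\nabla^2v|^2\le C_\beta\int\varrho^{p-\beta}|\nabla\zeta|^2 .$$
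Now let $\delta\to0$.

**(R4)** Let $u$ be bounded and lower semicontinuous. If $\Delta_p\phi(x)\le0$ whenever a smooth $\phi$ touches $u$ from below at $x$ with $\nabla\phi(x)\ne0$, then $u$ is $p$-superharmonic [JLM, Bi].

In (H), the argument of [JJ] gives exactly this form. The functions $u_\kappa(x)=\inf_z\{u(zx)+|z|_{\rm Euc}^2/\kappa\}$ are locally semiconcave viscosity supersolutions. Since $p>2$, they satisfy $\Delta_pu_\kappa\le0$ a.e. By mollification and Fatou's lemma they are weak supersolutions, and they increase to $u$.

**(R5)** If $u$ is bounded and $p$-superharmonic in $\mathcal D$, and $\liminf_{x\to x_0}u(x)\ge F(x_0)$ at every regular point $x_0$, then $u\ge H_F$. Indeed, the irregular points have capacity zero, and changing continuous data on such a set does not change the Perron solution ([BBS], [BB, Chapter 10]).

The following definition is a variant of the $\delta$-viscosity solutions of [CS]. Fix a constant $C_*$.

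**Definition.** A bounded lower semicontinuous function $u$ is an *$h$-supersolution at $x$* if
$$\Delta_p^N\phi(x)\le C_*h\sup_{\bar B(x,h)}\Big(|\nabla^3\phi|+\frac{|\nabla^2\phi|^2}{|\nabla\phi(x)|}\Big) \tag{2.2}$$
for every smooth $\phi$ such that $\nabla\phi(x)\neq0$ and $u-\phi$ attains its minimum over $\bar B(x,h)$ at $x$.

This notion is invariant under left translations, under dilations (which rescale $h$), and under $u\mapsto au+b$ with $a>0$. It has two further properties.

* **Truncation.** If $u$ is an $h$-supersolution at $x$, or if $u(x)\ge t$, then $\min\{u,t\}$ is an $h$-supersolution at $x$. In the second case every test function has a local maximum at $x$.
* **Limits.** Suppose $u_j$ are uniformly bounded $h_j$-supersolutions in an open set, and $h_j\to0$. Then $\underline u(x)=\liminf_{j\to\infty,\,y\to x}u_j(y)$ is $p$-superharmonic there. As in [BS], a strict local minimum point of $\underline u-\phi$ is a limit of points where $u_j-\phi$ is minimal over a fixed ball, along a subsequence. So (2.2) and (R4) apply.

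Our main analytic result is the following.

**Theorem 2.** *There are $\Lambda,L\ge6$ and $c>0$, depending only on $\mathbb G,p,C_*$, with the following property. Let $K\subset\bar B(x_0,R)$ be compact and $h>0$. Let $u$ be bounded and lower semicontinuous, and assume that*

* *$u\ge0$ in $B(x_0,\Lambda R)$;*
* *$u\ge1$ on $\{d(\cdot,K)\le Lh\}$;*
* *$u$ is an $h$-supersolution at each point of $B(x_0,\Lambda R)\cap\{u<1\}$.*

*Then*
$$\inf_{B(x_0,R)}u\ge c\,\Big(R^{p-Q}\operatorname{cap}_p\big(K,B(x_0,2R)\big)\Big)^{1/(p-1)}.$$

## 3. An $L^1$ bound for the defect

Let $v$ be $p$-harmonic near the closure of a ball $B$ of radius $\rho$. Define
$$G(v,B)=\max_{\bar B}|\nabla v|^{p-1},\qquad \tau(v,B)=\min\Big\{1,\ \rho^2\max_{\bar B}\Big(\frac{|\nabla^3v|}{|\nabla v|}+\frac{|\nabla^2v|^2}{|\nabla v|^2}\Big)\Big\},$$
with $\tau=1$ if $\nabla v$ vanishes somewhere in $\bar B$. The *defect* is
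$$e(v,B)=G(v,B)\,\tau(v,B).$$
If $\tau=\tau(v,B)<1$, then
$$\min_{\bar B}|\nabla v|\ge\exp(-2\sqrt\tau)\max_{\bar B}|\nabla v|,\qquad e(v,B')\le(\rho'/\rho)^2e(v,B) \tag{3.1}$$
for every ball $B'\subset B$ of radius $\rho'\le\rho$. The first inequality follows by integrating $\nabla\log|\nabla v|$ along geodesics through the centre.

The defect is continuous under uniform convergence $v_j\to v$ of $p$-harmonic functions near $\bar B$. This follows from (R1) and (R2) if $\nabla v$ vanishes nowhere or everywhere on $\bar B$. In the remaining case, (3.1) gives $\tau(v_j,B)=1$ for large $j$.

**Lemma 3.1.** *Let $v,v'$ be $p$-harmonic in $B_2$, with $\frac1{10}\le|\nabla v|\le10$. If $\|v'-v\|_{L^s(B_2)}$ is small enough, then*
$$\sum_{k=1}^3\sup_{B_1}|\nabla^k(v'-v)|\le C\|v'-v\|_{L^s(B_2)}.$$

*Proof.* By (R1), $v'-v$ and its gradient are bounded in $C^{0,\beta_0}(B_{7/4})$. By compactness, $|\nabla v'-\nabla v|\le\frac1{20}$ there when the $L^s$ norm is small. The difference solves $\operatorname{div}(\mathbf a\nabla(v'-v))=0$, where
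$$\mathbf a=\int_0^1A'\big((1-t)\nabla v+t\nabla v'\big)\,dt .$$
This matrix is uniformly elliptic, and by (R2) its derivatives are bounded in $B_{3/2}$. Local boundedness and the linear Schauder estimates ([Xu] in $\mathbb H$) give the result. ∎

**Lemma 3.2.** *Let $\kappa>0$. For all sufficiently small $\theta>0$, and all $v$ and $B$ as above,*
$$\operatorname*{avg}_{y\in\frac12B}e\big(v,B(y,2\theta\rho)\big)\le\kappa\,\theta\,e(v,B).$$

*Proof.* We first show that, for $v$ $p$-harmonic near $\bar B_4$ and $M=\max_{\bar B_1}|\nabla v|$,
$$M^\lambda\tau(v,B_1)\le C\omega,\qquad\text{where }\ \omega=\operatorname*{avg}_{B_4}|W(\nabla v)-z|,\quad z=\operatorname*{avg}_{B_4}W(\nabla v). \tag{3.2}$$
We may assume that $M=1$ and that $\omega$ is small. Then $|z|\le2$, so $\|\nabla v\|_{L^\lambda(B_4)}\le C$. By (R1), $W(\nabla v)$ has a fixed modulus of continuity in $B_3$, so it is uniformly close to $z$ on $B_2$.

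Hence $z=W(\xi)$ with $|\xi|$ close to $1$, and $|\nabla v-\xi|\le C|W(\nabla v)-z|$ on $B_2$. By Poincaré's inequality, $v$ is within $C\omega$ in $L^1(B_2)$ of a function with constant horizontal gradient $\xi$. Lemma 3.1 now gives (3.2).

If $\tau(v,B)<1$, the lemma follows from (3.1). Otherwise normalize $\rho=1$ and $e(v,B)=G(v,B)=1$. Fix $t\in(0,1)$, and put $M(y)=\max_{\bar B(y,2\theta)}|\nabla v|$.

If $M(y)\ge t$ and $\theta$ is small in terms of $t$, then (R1) and (R2) give $e(v,B(y,2\theta))\le C_t\theta^2$. If $M(y)<t$, then (3.2) and Poincaré's inequality give
$$e(v,B(y,2\theta))\le Ct^{p-1-\lambda}\,\theta\operatorname*{avg}_{B(y,8\theta)}|\nabla(W(\nabla v))| .$$
By Fubini's theorem and (R3), the mean over $y\in\frac12B$ is at most $C_t\theta^2+Ct^{p-1-\lambda}\theta$. Since $\lambda<p-1$, it suffices to choose first $t$ and then $\theta$. ∎

Now let $w\in W^{1,p}(D)$, where $D$ is bounded and open, and suppose that $\mu=\Delta_pw$ is a finite signed measure. The *replacement* of $w$ in $D$ is the $p$-harmonic function $v$ with $v-w\in W_0^{1,p}(D)$. For a ball $B$ of radius $\rho$ with $2B\subset D$, let $v_B$ be the replacement of $w$ in $2B$, and put
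$$G_B=G(v_B,B),\qquad e_B=e(v_B,B),\qquad m_B=\rho^{1-Q}|\mu|(2B).$$
Replacement and left translation are continuous in $W^{1,p}$. Hence $e_{B(y,r)}$ is jointly continuous in $(w,y)$.

**Lemma 3.3.** *There are $C_0\ge1$ and $m_0>0$ such that the following holds. Let $v$ be the replacement of $w$ in $D$. Let $B$ have radius $\rho$, with $2B\Subset D$, and put $m=\rho^{1-Q}|\mu|(D)$.*

*(a) $G_B+\big(\rho^{-1}\operatorname{osc}_s(w,2B)\big)^{p-1}\le C_0\big(G(v,2B)+m\big)$.*

*(b) If $\frac1{10}\le|\nabla v|\le10$ on $2B$ and $m\le m_0$, then*
$$\rho^{-1}\operatorname{osc}_s(w-v,2B)+\sum_{k=1}^3\rho^{k-1}\sup_B|\nabla^k(v_B-v)|\le C_0m .$$

*(c) $e_B\le C_0\big(e(v,2B)+m\big)$.*

*Proof.* We use the truncation method of [B+]. Assume $\rho=1$ and $m>0$; if $m=0$ then $w=v=v_B$. In (a), normalize $G(v,2B)+m=1$ and put $\ell=1$. In (b), put $\ell=m\le1$. In both cases (2.1) gives, on $2B$ and for every vector $\xi$,
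$$\ell^{-q}|\xi-\nabla v|^q\le1+C\ell^{-2}|V(\xi)-V(\nabla v)|^2. \tag{3.3}$$

Let $t$ be a median of $w-v$ on $2B$, and put
$$a=(w-v-t)/\ell,\qquad b=(w-v_B)/\ell .$$
Let $T_k$ denote truncation at the levels $\pm k$. Test the equations for $w$ and $v$ with $T_ka-T_k(-t/\ell)\in W_0^{1,p}(D)$. Test the equations for $w$ and $v_B$ with $T_kb\in W_0^{1,p}(2B)$. With all integrals restricted to $2B$, we get
$$\int_{|a|<k}|V(\nabla w)-V(\nabla v)|^2+\int_{|b|<k}|V(\nabla w)-V(\nabla v_B)|^2\le Cm\ell k .$$
Apply (3.3) with $\xi=\nabla w$ and with $\xi=\nabla v_B$. Since $m\le\ell$, we obtain for $k\ge1$
$$\int_{|a|<k}|\nabla a|^q+\int_{|a|<k,\ |b|<k}|\nabla b|^q\le Ck .$$

Poincaré's inequality for $T_ka$, which has median zero, gives $|\{|a|\ge k\}|\le Ck^{1-q}$. Next consider $\psi=(T_k|b|-T_k|a|)_+\in W_0^{1,p}(2B)$. It vanishes where $|a|\ge k$, so $\int|\nabla\psi|^q\le Ck$. It is at least $k/2$ on $\{|b|\ge k,\ |a|\le k/2\}$. Hence also $|\{|b|\ge k\}|\le Ck^{1-q}$. Since $s<q-1$,
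$$\|w-v-t\|_{L^s(2B)}+\|v_B-v-t\|_{L^s(2B)}\le C\ell .$$
Now (a) follows from (R1), and (b) follows from Lemma 3.1.

Part (c) follows from (a) if $\tau(v,2B)=1$, or if $m\ge c\,G(v,2B)$ for a fixed small $c>0$. Otherwise normalize $G(v,2B)=1$. By (3.1), part (b) applies. Moreover $|\nabla^3v|+|\nabla^2v|^2\le e(v,2B)$. So on $\bar B$ we have $|\nabla v_B|\approx1$ and $|\nabla^3v_B|+|\nabla^2v_B|^2\le C(e(v,2B)+m)$. ∎

**Choice of $\theta$.** Fix $\theta\le1/40$ such that Lemma 3.2 holds with $\kappa=1/(2C_0)$, and such that
$$4C_0\theta^2\le1,\qquad C_0+1\le\theta^{-(p-1)/2}. \tag{3.4}$$
From now on constants may depend on $\theta$.

**Proposition 3.4.** *If $B$ has radius $\rho$, $2B\subset D$, and $0<r\le\rho/20$, then*
$$\frac1r\int_{\frac12B}e_{B(y,r)}\,dy\le C\rho^{Q-1}(G_B+m_B),$$
*with $C$ independent of $r$.*

*Proof.* Apply Lemma 3.3(c) with domain $B(z,2t)$ and ball $B(y,\theta t)$. Average over $y$ and use Lemma 3.2. This gives
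$$\operatorname*{avg}_{y\in B(z,t/2)}e_{B(y,\theta t)}\le\frac\theta2\,e_{B(z,t)}+Cm_{B(z,t)} . \tag{3.5}$$

Put $t_j=\theta^{-j}r$, and choose $k\ge0$ with $\theta\rho/20<t_k\le\rho/20$. Let $U_0=\frac12B$, and let $U_j$ be the $t_j/2$-neighbourhood of $U_{j-1}$. For $j\le k$ and $z\in U_j$, the ball $B(z,2t_j)$ lies in $\frac34B$. Set
$$I_j=t_j^{-1}\int_{U_j}e_{B(z,t_j)}\,dz .$$
Integrating (3.5) with $t=t_j$ over $z\in U_j$, and dividing by $\theta t_j$, gives
$$I_{j-1}\le\tfrac12I_j+C|\mu|(B).$$
Hence $I_0\le I_k+C|\mu|(B)$. Finally, Lemma 3.3(a) with domain $2B$ gives $e_{B(z,t_k)}\le G_{B(z,t_k)}\le C(G_B+m_B)$ for $z\in U_k$. ∎

## 4. A small multiple of the defect prevents touching

**Lemma 4.1.** *For every $\delta\in(0,1)$ there is $h_0>0$ with the following property. Let $B$ have radius $r$, let $w\in W^{1,p}(2B)$ be continuous, and suppose that for some $E>0$*
$$e_B\le E,\qquad \delta E/r\le\Delta_pw\le E/r\quad\text{in }2B .$$
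*If $u$ is an $h$-supersolution at every point of $B$ and $h\le h_0r$, then the minimum of $u-w$ over $\bar B$ is not attained in $\frac12B$.*

*Proof.* Scale so that $B=B_1$. Suppose there are counterexamples $u_j,w_j,E_j$ with $h_j\to0$ and minimum points $x_j\to x_*\in\bar B_{1/2}$. Let $v_j$ be the replacement of $w_j$ in $B_2$, and put $G_j=G(v_j,B_1)$. After passing to a subsequence, one of two cases occurs.

**Case 1: $G_j/E_j$ is bounded.** Normalize $E_j=1$. Lemma 3.3(a), with domain $B_2$ and ball $B_{1/2}$, bounds $\operatorname{osc}_s(w_j,B_1)$. After adding constants, the $w_j$ are therefore uniformly Hölder on $\bar B_{3/4}$, and a subsequence converges uniformly to a Hölder function $w$. Testing with $\zeta(w_i-w_j)$, for a cutoff $\zeta$, shows that the convergence also holds in $W^{1,p}_{\rm loc}(B_{3/4})$. So $\Delta_pw\ge\delta$.

Add constants to $u_j$ so that $u_j\ge w_j$ with equality at $x_j$, and truncate $u_j$ above at a large fixed level. The lower limit $\underline u$ is $p$-superharmonic in $B_{3/4}$. It satisfies $\underline u\ge w$ and $\underline u(x_*)=w(x_*)$.

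Let $v$ be the replacement of $w$ in a small regular domain containing $x_*$. Then $w\le v\le\underline u$. So $g=v-w\ge0$ vanishes at $x_*$. We show that this is impossible.

Put $J=A(\nabla v)-A(\nabla w)$ and $I=J\cdot\nabla g$. Near $x_*$ the gradient of $v$ is bounded, so $|J|\le C(|\nabla g|+|\nabla g|^{p-1})$. Also $I\ge c|J||\nabla g|$. Therefore
$$|J|\le C\big(I^{1/2}+I^{(p-1)/p}\big).$$
Let $P=\max\{p,2\}$ and $0<k<1$, and let $\zeta$ be a cutoff near $x_*$. Testing with $\zeta^P(k-g)_+$ gives
$$\int_{g<k}\zeta^PI+\delta\int\zeta^P(k-g)_+\le P\int\zeta^{P-1}|\nabla\zeta|\,|J|\,(k-g)_+ .$$
By Young's inequality,
$$\delta\int\zeta^P(k-g)_+\le C_\zeta\,k^{q-1}\int_{\operatorname{supp}\zeta}(k-g)_+ .$$
Iterate this over $N$ nested balls between $B(x_*,t)$ and $B(x_*,2t)$, for a fixed small $t$. For every $N$ we obtain
$$\int_{B(x_*,t)}(k-g)_+\le C_Nk^{N(q-1)}.$$
But $g$ is Hölder continuous and $g(x_*)=0$, so the left side is bounded below by a fixed power of $k$ as $k\to0$. This is a contradiction.

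**Case 2: $E_j/G_j\to0$.** Normalize $G_j=1$, so that $E_j\to0$. On $\bar B_1$ we have
$$|\nabla^3v_j|+|\nabla^2v_j|^2\le E_j. \tag{4.1}$$
We may therefore assume that $\nabla v_j$ converges uniformly on $\bar B_1$ to a constant unit vector $\xi$.

*Claim: $|\nabla(w_j-v_j)|\le CE_j$ in $B_{3/4}$.*

Drop the index $j$ and fix $y\in B_{7/8}$. Put $B^0=B_1$, $B^k=B(y,\theta^k)$ for $k\ge1$, and $v^k=v_{B^k}$. Suppose that
$$\tau(v^k,B^k)<1,\qquad \tfrac12\le|\nabla v^k|\le2\ \text{ on }B^k. \tag{4.2}$$
This holds for $k=0$. Apply Lemma 3.3 with domain $2B^k$ and ball $B^{k+1}$, for which $m\le C\theta^kE$. Using (3.1) and (3.4), we get
$$e_{B^{k+1}}\le e_{B^k}+C\theta^kE,\qquad \sup_{B^{k+1}}|\nabla v^{k+1}-\nabla v^k|\le C\theta^kE,$$
$$\operatorname{osc}_s(w-v^k,2B^{k+1})\le C\theta^{2k}E .$$
The increments are summable. So, for small $E$, induction gives (4.2) for all $k$, together with $\sup_{B^k}|\nabla v^k-\nabla v^0|\le CE$. Hence $\operatorname{osc}_s(w-v^0,2B^{k+1})\le C\theta^kE$. Campanato's criterion proves the claim.

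For suitable constants $c_j$, a subsequence of $g_j=(w_j-v_j-c_j)/E_j$ now converges uniformly in $B_{3/4}$ to a function $g$, with weak-$*$ convergence of gradients. We have
$$\operatorname{div}\frac{A(\nabla v_j+E_j\nabla g_j)-A(\nabla v_j)}{E_j}\ge\delta .$$
In the limit, $\mathcal Lg:=\operatorname{div}(A'(\xi)\nabla g)\ge\delta$ in the sense of distributions.

Averaging left translates of $g$ gives smooth functions $\tilde g$ near $\bar B_{2/3}$, arbitrarily close to $g$, with $\mathcal L\tilde g\ge\delta$. Put $\psi=\tilde g-\beta|x-x_*|^2_{\rm Euc}$. First choose $\beta>0$ so small that $\mathcal L\psi\ge\delta/2$. Then choose $\tilde g$ so close to $g$ that, for large $j$,
$$g_j-\psi>(g_j-\psi)(x_j)\quad\text{on }\bar B_{2/3}\setminus B_{3/5}.$$

Let $\phi_j=v_j+E_j\psi$. Since $u_j-\phi_j=(u_j-w_j)+E_j(g_j-\psi)+c_j$, its minimum over $\bar B_{2/3}$ is attained at some $y_j\in B_{3/5}$. By (4.1) and $\Delta_p^Nv_j=0$,
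$$\Delta_p^N\phi_j(y_j)=E_j\big(\mathcal L\psi(y_j)+o(1)\big)+O(E_j^{3/2})\ge\delta E_j/4$$
for large $j$. But (2.2) and (4.1) bound the same quantity by $Ch_jE_j$. This contradicts $h_j\to0$. ∎

## 5. Proof of Theorem 2

Assume that $x_0=0$, $R=1$, and that $K$ has positive capacity. Fix a Korányi (respectively Euclidean) ball $\Omega\supset\bar B_6$; it is a regular domain. Choose $\Lambda$ with $\Omega\Subset B_\Lambda$. Replacing $u$ by $\min\{u,1\}$, we may assume that $u$ is an $h$-supersolution throughout $B_\Lambda$. Put
$$\chi=\operatorname{cap}_p(K,\Omega)^{1/(p-1)},\qquad \Sigma=\{3\le|x|\le4\},\qquad \Sigma'=\{\tfrac52<|x|<\tfrac92\}.$$
Since $\operatorname{cap}_p(K,\Omega)\approx\operatorname{cap}_p(K,B_2)$, it suffices to prove $u\ge c\chi$ on $B_1$. All constants below are independent of $K$ and $h$.

**Step 1: the equilibrium potential.** Let $\chi w_0$ be the capacitary potential of $K$ in $\Omega$. Then $0\le\chi w_0\le1$, and $\nu=-\Delta_pw_0$ is a probability measure on $K$. Testing with $\min\{w_0,t\}$ gives
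$$\int_{w_0<t}|\nabla w_0|^p\le t. \tag{5.1}$$

We claim that $c_1\le w_0\le C_1$ on $\{\frac32\le|x|\le5\}$. By Harnack's inequality, the values of $w_0$ on this set are comparable. If $t=\min_{\partial B_2}w_0$, then $w_0\ge t$ in $B_2$, and (5.1) gives $\operatorname{cap}_p(\bar B_2,\Omega)\le t^{1-p}$. This is the upper bound. For the lower bound, take a cutoff $\zeta$ equal to $1$ on $B_3$ and supported in $B_4$. Caccioppoli's inequality gives
$$1=\int A(\nabla w_0)\cdot\nabla\zeta\le C\sup_{\Sigma'}w_0^{p-1}.$$

Outside $B_2$, $w_0$ is at most $C_1$ times the capacitary potential of $\bar B_2$ in $\Omega$. So we can fix open sets $U',U$, independent of $K$, such that
$$\bar B_5\subset U'\Subset U\Subset\Omega,\qquad w_0\le c_1/4\ \text{ on }\Omega\setminus U' .$$
Fix $\rho_0\le1/10$ with $3\rho_0<\min\{d(U',\partial U),\,d(U,\partial\Omega)\}$.

**Step 2: the barrier.** Let $0<r\le\rho_0/100$. Let $\eta\in(0,1)$ be a small constant, to be chosen independently of $r$. Consider the closed convex set
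$$\mathcal C=\Big\{f\in L^1(U):\ f\ge0,\ \int f\le1\Big\},$$
and extend its elements by zero. For $f\in\mathcal C$, define $\sigma$ and $w\in W_0^{1,p}(\Omega)$ by
$$\sigma(x)=\operatorname*{avg}_{B(x,4r)}f,\qquad \Delta_pw=\sigma-\nu .$$
This problem is uniquely solvable because $\nu\in W^{-1,p'}(\Omega)$. Using the defect of this $w$, define
$$\mathcal Tf(y)=\eta\Big(1+\frac{e_{B(y,r)}}r+\operatorname*{avg}_{B(y,6r)}f\Big),\qquad y\in U .$$

The replacement of $w$ in $\Omega$ is $0$, and $|\Delta_pw|(\Omega)\le2$. So Lemma 3.3(a) gives
$$G_B+m_B\le C\quad\text{for all balls $B$ of radius $\rho_0$ centred in }\bar U. \tag{5.2}$$
Cover $\bar U$ by finitely many balls $\frac12B$ of this kind. Proposition 3.4 gives $\int_U\mathcal Tf\le C\eta$. Hence $\mathcal T\mathcal C\subset\mathcal C$ for small $\eta$.

For fixed $r$, the averaging operators are compact from $L^1(U)$ to every $L^t$ with $t<\infty$. The map $\sigma\mapsto w$ is continuous from $L^{p'}$ to $W_0^{1,p}$, and $w\mapsto e_{B(\cdot,r)}$ is continuous into $C(\bar U)$. So $\mathcal T$ is continuous and compact. Schauder's theorem provides $f=\mathcal Tf$.

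Fix this $f$ and the corresponding $\sigma$ and $w$. Then $w\le w_0$, the function $w$ is continuous in $\Omega\setminus K$, and
$$\int\sigma=\int f\le C\eta. \tag{5.3}$$

**Step 3: $w$ is locally $\frac12$-Hölder in $\Sigma'$, uniformly in $r$ and small $\eta$.** Fix $x\in\Sigma'$. Put $\rho_k=\theta^k\rho_0$, $B^k=B(x,\rho_k)$, $G_k=G_{B^k}$ and $m_k=m_{B^k}$. On $2B^0$ we have $\Delta_pw=\sigma$. By Lemma 3.3(a),
$$G_{k+1}+\big(\rho_{k+1}^{-1}\operatorname{osc}_s(w,2B^{k+1})\big)^{p-1}\le C_0\big(G_k+\theta^{1-Q}m_k\big). \tag{5.4}$$

Let $k_0$ be the last index with $\rho_{k_0}\ge100r$. For $k\le k_0$, the equation $f=\mathcal Tf$ gives
$$\int_{2B^{k+1}}\sigma\le\int_{\frac13B^k}f\le\eta\Big(|B^k|+\frac1r\int_{\frac12B^k}e_{B(y,r)}\,dy+\int_{\frac12B^k}f\Big).$$
Also $\int_{\frac12B^k}f\le\int_{B^k}\sigma$. By Proposition 3.4,
$$m_{k+1}\le C\eta(1+G_k+m_k).$$
Put $Y_k=1+G_k+\theta^{1-Q}m_k$. For small $\eta$, the last estimate and (5.4) give $Y_{k+1}\le(C_0+1)Y_k$ for $k\le k_0$. By (5.2), $Y_0\le C$.

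For $k>k_0$ we use $r\approx\rho_{k_0}$. This gives
$$\sup_{2B^k}\sigma\le Cr^{-Q}\int_{\frac12B^{k_0}}f\le C\,m_{k_0}/\rho_{k_0},$$
and hence $m_k\le Cm_{k_0}$. Together with (5.4), this shows that $Y_k\le C(C_0+1)^k$ for all $k$. By (3.4) and (5.4),
$$\operatorname{osc}_s(w,2B^{k+1})\le C\rho_k^{1/2}.$$
Campanato's criterion completes this step.

**Step 4: $w\ge c_1/2$ on $\Sigma$.** Let $b=\min\{w_0-w,1\}$. Testing with $b$ and using (5.3) gives
$$\int_{b<1}|V(\nabla w_0)-V(\nabla w)|^2\le C\eta .$$
By (5.1) and $w_0\le C_1$ outside $B_2$, we have $\int_{\Omega\setminus B_2}|\nabla w_0|^p\le C$. So (2.1), with Hölder's inequality when $p<2$, yields
$$\int_{\Omega\setminus B_2}|\nabla b|^p\le C\eta^{q/2}.$$
Extend $b$ by zero outside $\Omega$. Since $\mathbb G\setminus\bar B_2$ is connected, Poincaré's inequality along chains of balls gives $\int_{\Sigma'}b^p\le C\eta^{q/2}$.

By Steps 1 and 3, $b$ has a fixed modulus of continuity near $\Sigma$. So $w_0-w\le c_1/2$ on $\Sigma$ if $\eta$ is small. We now fix $\eta$.

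**Step 5: comparison with $u$.** Let $h_0<1$ be given by Lemma 4.1 for $\delta=16^{-Q}\eta$. Decrease it so that $\phi=\exp(x_1)$ violates (2.2) whenever $h\le h_0$. Put
$$r=h/h_0,\qquad L=200/(h_0\rho_0).$$
If $r>\rho_0/100$, then $Lh>2$. In that case $u\ge1\ge c\chi$ on $B_1$, and we are done. Otherwise we use the barrier $w$ constructed for this $r$.

We claim that
$$u\ge\chi\,(w-c_1/4)\quad\text{on the compact set }\ U_r=\{x\in\bar U:\ d(x,K)\ge r\}. \tag{5.5}$$
If not, the difference has a negative minimum at some $x\in U_r$. Then $w_0(x)>c_1/4$, so $x\in U'$. Also $u(x)<\chi w_0(x)\le1$, so $d(x,K)>Lh\ge20r$. Hence $B(x,10r)\subset U_r$.

Choose $y\in B(x,r/2)$ with $f(y)\le\operatorname{avg}_{B(x,r/2)}f$. On $B(y,2r)$ we have
$$8^{-Q}f(y)\le\sigma\le2^Q\operatorname*{avg}_{B(y,6r)}f\le2^Qf(y)/\eta .$$
Moreover $f(y)>0$ and $e_{B(y,r)}\le rf(y)/\eta$. So Lemma 4.1 applies to $u/\chi$ and $w$ in $B(y,r)$, with $E=2^Qrf(y)/\eta$. It excludes a minimum at $x$. This proves (5.5).

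By Step 4, $u\ge c_1\chi/4$ on $\Sigma$. For $\beta>0$, the choice of $h_0$ shows that the minimum of $u-\beta\exp(x_1)$ over $\bar B_4$ is not attained in $B_3$. Letting $\beta\to0$ gives $u\ge c_1\chi/4$ on $B_1$. ∎

## 6. Application to the games

In Game E put $h=2\alpha\varepsilon$. In Game H let $h$ be a fixed multiple of $\varepsilon$ such that $\mathcal K(x,(2+\gamma)\varepsilon)\subset B(x,h)$.

**Lemma 6.1.** *If $\phi$ is smooth and $\nabla\phi(x)\ne0$, then*
$$S_\varepsilon\phi(x)-\phi(x)\ge c\,\varepsilon^2\Delta_p^N\phi(x)-C\varepsilon^3\sup_{\bar B(x,h)}\Big(|\nabla^3\phi|+\frac{|\nabla^2\phi|^2}{|\nabla\phi(x)|}\Big).$$

*Proof.* This is the expansion of [PS] and [LMR] with an explicit remainder. Scale to $x=0$ and $\varepsilon=1$. Let $\xi=\nabla\phi(0)$ and $\hat\xi=\xi/|\xi|$. Let $H$ be the symmetrized horizontal Hessian at $0$, and let $N_k=\sup_{\bar B_h}|\nabla^k\phi|$. Replacing $\phi$ by its Taylor polynomial of homogeneous degree two changes $S_1\phi(0)$ by $O(N_3)$.

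In Game H, write $y'=(y_1,y_2)$. The mean of $y_1^2$ over $\mathcal K(0,1)$ is $2/(3\pi)$. Therefore
$$S_1\phi(0)-\phi(0)=\frac{\operatorname{tr}H}{3\pi}+\frac{\max g+\min g}3+O(N_3),$$
where the extrema are over $\bar{\mathcal K}(0,\gamma)$ and
$$g(y)=\xi\cdot y'+\partial_3\phi(0)\,y_3+\mathcal Q(y),\qquad \mathcal Q(y)=\tfrac12Hy'\cdot y' .$$
Note that $|\partial_3\phi(0)|\le2N_2$.

In Game E, put $y'=y$ and $\gamma=1$. Then $S_1\phi(0)-\phi(0)=\frac12(\max g+\min g)+O(N_3)$, where the extrema are over $|y|\le1$ and
$$g(y)=\xi\cdot y+\mathcal Q(y),\qquad \mathcal Q(y)=\tfrac12\mathbb EZ_2^2\,\big((p-2)Hy\cdot y+|y|^2\operatorname{tr}H\big).$$

In either game, let $y$ minimize $g$, and let $y^*$ be the horizontal vector $-\gamma\hat\xi$. We have $|y'+\gamma\hat\xi|^2\le2\gamma(\gamma+\hat\xi\cdot y')$. In $\mathbb H$ we also have $16y_3^2\le\gamma^4-|y'|^4\le4\gamma^3(\gamma+\hat\xi\cdot y')$. Since $g(y)\le g(y^*)$, it follows that
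$$c|\xi|\,|y-y^*|_{\rm Euc}^2\le|\xi|(\gamma+\hat\xi\cdot y')\le CN_2|y-y^*|_{\rm Euc}.$$
Consequently
$$\max g+\min g\ge g(-y)+g(y)=2\mathcal Q(y)\ge2\mathcal Q(y^*)-CN_2^2/|\xi| .$$
The resulting main term is $\frac1{3\pi}\Delta_p^N\phi(0)$ in Game H and $\frac12\mathbb EZ_2^2\,\Delta_p^N\phi(0)$ in Game E. ∎

The lemma determines a constant $C_*$ with the following property. If $u(x)\ge S_\varepsilon\phi(x)$ for every continuous $\phi\le u$ on $\bar B(x,h)$, then $u$ is an $h$-supersolution at $x$. Let $\Lambda$ and $L$ be the corresponding constants of Theorem 2.

Put $F_\varepsilon=F$ in Game H, and $F_\varepsilon(x)=\min_{\bar B(x,\alpha\varepsilon)}F$ in Game E.

**Lemma 6.2.** *There is a lower semicontinuous function $U_\varepsilon$ on $\mathbb G$, with $|U_\varepsilon|\le\|F\|_\infty$, which is at most the lower value of the game in $\mathcal D$ and has the following properties.*

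*(i) $U_\varepsilon$ is an $h$-supersolution at each $x$ with $d(x,\mathcal D^c)>h$ or $U_\varepsilon(x)<F_\varepsilon(x)$.*

*(ii) Let $y\notin\mathcal D$ and $\omega>0$. If $F_\varepsilon\ge k$ and $U_\varepsilon\ge k-\omega$ on $B(y,3Lh)$, then $U_\varepsilon\ge k-\omega+c_*\omega$ on $\bar B(y,Lh)$.*

*The constant $c_*\in(0,1)$ is independent of $\varepsilon$, $\mathcal D$ and $F$.*

*Proof.* In (ii), write $\tilde U=(U_\varepsilon-k+\omega)/\omega$. This function is nonnegative on $B(y,3Lh)$.

*Game H.* Take $U_\varepsilon=u_\varepsilon$. At the points in (i), equation (1.1) gives $u_\varepsilon\ge S_\varepsilon u_\varepsilon$, which proves (i).

On $B(y,2Lh)$, equation (1.1) gives both $\tilde U\ge1-d_\varepsilon$ and $\tilde U\ge\min\{1,\frac13\mathcal A_\varepsilon\tilde U\}$. The first inequality shows that $\tilde U\ge\frac12$ on $\mathcal K(y,\varepsilon/4)$. By the second, a lower bound $t\le1$ on $\mathcal K(z,\varepsilon/4)$ implies the lower bound $4^{-4}t/3$ on $\mathcal K(z',\varepsilon/4)$ whenever $d_K(z,z')\le\varepsilon/2$. A bounded number of such steps along a geodesic proves (ii).

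*Game E.* Let $N=\|F\|_\infty$. Choose continuous functions $-N\le f^-\le F_\varepsilon\le f^+\le N$ such that

* $f^-=F_\varepsilon$ where $d(\cdot,\mathcal D^c)\le\varepsilon/2$, and $f^-=-N$ where $d(\cdot,\mathcal D^c)\ge\alpha\varepsilon$;
* $f^+=F_\varepsilon$ where $d(\cdot,\mathcal D^c)\le\alpha\varepsilon$, and $f^+=N$ where $d(\cdot,\mathcal D^c)\ge2\alpha\varepsilon$.

Define an increasing sequence of continuous functions by
$$U^0=-N,\qquad U^{j+1}=\max\big\{f^-,\min\{f^+,S_\varepsilon U^j\}\big\},$$
and let $U_\varepsilon=\sup_jU^j$.

By induction, Player I can guarantee expected payoff at least $U^j(x)$ from $x\in\mathcal D$. If $d(x,\mathcal D^c)\le\alpha\varepsilon$, every possible payoff is at least $F_\varepsilon(x)\ge U^{j+1}(x)$. Otherwise $U^{j+1}(x)\le S_\varepsilon U^j(x)$, and she uses a Borel choice of maximizing move. So $U_\varepsilon$ is at most the lower value.

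By Dini's theorem, $U_\varepsilon(x)\ge\min\{f^+(x),S_\varepsilon\phi(x)\}$ for every continuous $\phi\le U_\varepsilon$ on $\bar B(x,h)$. This proves (i). It also shows that, for $x\in\bar B(y,Lh)$ and $|z|\le\varepsilon$,
$$\tilde U(x)\ge\min\big\{1,\tfrac12\mathbb E\,\tilde U(x+z+Z_z)\big\}. \tag{6.1}$$

Since $U_\varepsilon\ge f^-$, we have $\tilde U\ge1$ on $\bar B(y,\varepsilon/2)$. If $\varepsilon/2<|x-y|\le Lh$, take $z$ pointing from $x$ towards $y$, of length $\kappa\varepsilon$ with $\kappa=1/(2\alpha^2)$. Then
$$\mathbb E|x+z+Z_z-y|^2\le|x-y|^2-\kappa\varepsilon^2/2 .$$
The decrease of the squared distance never exceeds $(Lh)^2$. So, with probability bounded below, it is at least $\kappa\varepsilon^2/4$. A bounded number of applications of (6.1) proves (ii). ∎

**Lemma 6.3.** *For $x_0\in\partial\mathcal D$ and $\varepsilon\le\rho\le R$,*
$$\inf_{B(x_0,\rho)}U_\varepsilon\ge\inf_{B(x_0,R)}F_\varepsilon-C\|F\|_\infty\exp\Big(-c\int_\rho^R\Theta(x_0,t)\frac{dt}t\Big).$$

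*Proof.* Let $k=\inf_{B(x_0,R)}F_\varepsilon$ and $\omega(t)=\sup_{B(x_0,t)}(k-U_\varepsilon)_+$. Suppose that $3Lh\le t\le R/\Lambda$ and $\omega(\Lambda t)>0$. By Lemma 6.2, the function
$$\frac{U_\varepsilon-k+\omega(\Lambda t)}{c_*\,\omega(\Lambda t)}$$
satisfies the hypotheses of Theorem 2, with radius $t$ and $K=\bar B(x_0,t)\setminus\mathcal D$. Hence
$$\omega(t)\le\exp\big(-c\,\Theta(x_0,t)\big)\,\omega(\Lambda t).$$
Take logarithms and integrate against $dt/t$. Since $\omega$ is nondecreasing, this gives
$$c\int_\rho^{R/\Lambda}\Theta(x_0,t)\frac{dt}t\le\log\Lambda\cdot\log\frac{\omega(R)}{\omega(\rho)}$$
whenever $3Lh\le\rho\le R/\Lambda$ and $\omega(\rho)>0$. Finally $\omega(R)\le2\|F\|_\infty$. Since $\Theta$ is bounded and $h\approx\varepsilon$, the omitted ranges of scales only change $C$. ∎

**Proof of Theorem 1.** By symmetry of the games, the upper value for $F$ is minus the lower value for $-F$.

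(c) If $R\ge h$, apply Lemma 6.3 to $F$ and to $-F$. If $R<h$, the integral is bounded and the estimate is trivial.

(a) Let $\underline U(x)=\liminf_{\varepsilon\to0,\,y\to x}U_\varepsilon(y)$. This function is bounded and lower semicontinuous on $\mathbb G$. By Lemma 6.2(i), it is $p$-superharmonic in $\mathcal D$. By Lemma 6.3 and (W), $\underline U\ge F$ on $\partial_r\mathcal D$. So (R5) gives $\underline U\ge H_F$ on $\mathcal D\cup\partial_r\mathcal D$.

The same argument applies to $-F$, and $H_{-F}=-H_F$. Hence $u_{\varepsilon_j}(x_j)\to H_F(x)$ whenever $\varepsilon_j\to0$ and $\mathcal D\ni x_j\to x\in\mathcal D\cup\partial_r\mathcal D$. Since $H_F$ is continuous on $\mathcal D\cup\partial_r\mathcal D$, this proves (a).

(b) Suppose that (W) holds at $x_0$. Apply (c) to $F=(1-d(\cdot,x_0)/\delta)_+$. For small $\varepsilon$ and starting points near $x_0$, the lower value exceeds $1-\eta$. Since $F\le\mathbf 1_{B(x_0,\delta)}$, the point $x_0$ is game-regular.

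Conversely, let $x_0$ be game-regular, and let $F$ be bounded and continuous. By definition, the lower value has limit inferior at least $F(x_0)$ as $\varepsilon\to0$ and $x\to x_0$. By (a), $\liminf_{x\to x_0}H_F(x)\ge F(x_0)$. Applying this to $-F$ as well shows that $x_0$ is regular, so (W) holds. ∎

**Remark 6.4.** Theorem 1 also holds for the game of [MPR, He] in $\mathbb R^n$, with $p>2$. Its value is a bounded Borel function [LPS]. It equals $F$ outside $\mathcal D$, and in $\mathcal D$ it satisfies
$$u_\varepsilon(x)=\frac a2\Big(\sup_{B(x,\varepsilon)}u_\varepsilon+\inf_{B(x,\varepsilon)}u_\varepsilon\Big)+(1-a)\operatorname*{avg}_{B(x,\varepsilon)}u_\varepsilon,\qquad a=\frac{p-2}{p+n}.$$
The proof of Lemma 6.1 applies with $\mathcal Q(y)=\frac12Hy\cdot y$, and gives the main term $\Delta_p^N\phi/(2(p+n))$.

For Lemma 6.2, take $h=2\varepsilon$ and $F_\varepsilon=F$, and let $U_\varepsilon$ be the lower semicontinuous envelope of $u_\varepsilon$. At a point $x$ as in (i), any sequence $x_j\to x$ with $u_\varepsilon(x_j)\to U_\varepsilon(x)$ eventually lies in $\mathcal D$. Passing to the limit in the equation gives (i). For (ii), the function $\tilde u=(u_\varepsilon-k+\omega)/\omega$ satisfies $\tilde u(y)\ge1$, and $\tilde u(x)\ge\min\{1,\frac a2\sup_{B(x,\varepsilon)}\tilde u\}$ on $B(y,2Lh)$. Iterating along segments gives (ii). The rest of the proof is unchanged.
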